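\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ox}{\otimes}
\newcommand{\oa}{\oplus}
\newcommand{\op}{\mathsf{op}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\mx}{\mathsf{mx}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\Unitary}{\mathsf{Unitary}}
\newcommand{\Coc}{\mathsf{Cocont}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Kar}{\mathsf{K}}
\newcommand{\Hilb}{\mathsf{Hilb}}
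\newcommand{\FHilb}{\mathsf{FHilb}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Bicomplete dagger linear logic]{Bicomplete dagger linear logic\\ and the range of the unitary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unitary construction of Cockett, Comfort, and Srinivasan extracts a dagger monoidal category, the unitary core, from any dagger isomix category. This article proves a converse. We show that the free bicompletion of a dagger linearly distributive category is again one, compute its core, and prove that it is $*$-autonomous exactly when the Cauchy completion is. The special case of a dagger monoidal category establishes the construction of mixed unitary categories which those authors left for future work.

It follows that bicompletion is left adjoint to the unitary construction, and that a dagger monoidal category is the unitary core of a bicomplete dagger isomix category if and only if its regular self-adjoint maps split.

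Finally, every small dagger monoidal category embeds fully in the unitary core of a bicomplete dagger $*$-autonomous category. This can be done symmetrically exactly when there is a dagger trace. For Hilbert spaces a complex linear extension cannot even be cyclic, and we remove cyclicity from the theorems relating daggers to conjugations.
\end{abstract}

\maketitle

\section{Introduction}

Categorical quantum mechanics (CQM) treats quantum processes as the maps of a dagger monoidal category, usually a compact closed one \cite{AC04,Sel07}. To make room for infinite dimensional systems, Cockett, Comfort, and Srinivasan \cite{CCS21} carried the dagger over to linearly distributive categories (LDCs), where it exchanges the tensor with the par. Their central result is the {\bf unitary construction}: each $\dagger$-isomix category $\Y$ has a couniversal unitary core $\Unitary(\Y)$, which is equivalent to a dagger monoidal category \cite[Propositions 5.11, 5.15, 5.17]{CCS21}. The functor $\Unitary(\Y)\to\Y$ is the basic example of a mixed unitary category (MUC).

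This result finds a model of CQM inside a given model of dagger linear logic. It does not say whether a given model of CQM can be surrounded by infinite limits and colimits, or what then happens to its unitary core. The proposal of \cite[Section 6]{CCS21} is to use Joyal's free bicompletion $\Lambda$. For a dagger monoidal category $\D$, the category $\Lambda\D$ should be a non-compact $\dagger$-isomix category, $\D\to\Lambda\D$ should be a MUC, and $\Lambda\D$ should be $*$-autonomous when $\D$ is compact closed. This was left for future work, and is stated again without proof in \cite[Section 12.2.2]{Sri21}. We know of no proof in the literature. The difficulty is that the tensor must preserve colimits but cannot be expected to preserve limits, so the universal property of $\Lambda$ does not directly define it.

Several earlier works come close. Joyal's notes \cite{Joy95a,Joy95b} announce the basic theory of $\Lambda$: its existence, the description of its atoms and its maps, and its connection with $*$-autonomy. See also \cite{Joy24}, and Hu and Joyal's coherence completion \cite{HJ99} for products and coproducts. The facts about $\Lambda$ in Proposition~\ref{soft} and Lemma~\ref{prime}, and the idea that $*$-autonomy passes to bicompletions, are Joyal's, although we include proofs. Shulman \cite{Shu21}, refining an envelope of Hyland, embeds any symmetric LDC fully in a $*$-autonomous category. Such an embedding cannot in general preserve the core, since that would produce a trace. For categories with an involution alone, the unitary construction has been studied by Stehouwer and Steinebrunner \cite{SS23}, who identify its range as the ``indefinite'' dagger categories, and by Cockett, Kumar, and Srinivasan \cite{CKS26}. In these works, as in \cite{CCS21}, the left adjoint is a forgetful functor and adds no objects.

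We prove the proposal of \cite{CCS21} without assuming compactness, symmetry, or duals. For any small LDC $\X$, the category $\Lambda\X$ is the free bicomplete LDC on $\X$, and it inherits any symmetry, mix map, or dagger of $\X$ (Theorems~\ref{ldc} and~\ref{universal}). Its core is exactly the core of the Cauchy completion of $\X$ (Theorem~\ref{core}), and it is $*$-autonomous exactly when that Cauchy completion is (Theorem~\ref{duals}). The last statement also corrects the passing assertion in \cite[Section 5.6]{CCS21} that $\Lambda\D$ is always $*$-autonomous.

The unitary construction can then be described completely on bicomplete categories. It has $\Lambda$ as a left adjoint (Theorem~\ref{adjoint}), and its range consists of the dagger monoidal categories satisfying one elementary splitting condition (Theorem~\ref{range}). Duals can be had as well: \emph{every} small dagger monoidal category is the domain of a full and faithful MUC whose codomain is bicomplete and $*$-autonomous. A symmetric one exists precisely when there is a dagger trace (Theorem~\ref{embedding}). For Hilbert spaces the codomain is necessarily non-cyclic, so the theorems of \cite{CCS21} which convert between daggers and conjugations do not apply to it. We finish by showing that both hold without a cyclor (Theorem~\ref{conj}).

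All the coherence conditions for $\Lambda\X$ follow from one principle, Proposition~\ref{acyclic}: a natural transformation of acyclic shape is determined by its components at the generators, and these may be prescribed by any natural transformation.

\medskip\noindent{\bf Notation:} As in \cite{CCS21}, maps are composed in diagrammatic order and the par is written $\oa$. Functors are applied on the left. Everything is proved in two settings at once. In the {\bf plain} setting $\V$ is the category of sets. In the {\bf $k$-linear} setting $\V$ is the category of modules over a commutative ring $k$ with involution, categories are $k$-linear, and functors are $k$-linear in each variable, except that daggers and conjugations are conjugate-linear.

\section{Free bicompletions}

This section concerns categories with no tensor. Its aim is to extend functors of several variables, and transformations between them, to free bicompletions.

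\subsection{The bicompletion of a category}

Fix an uncountable regular cardinal $\kappa$. Limits and colimits are taken over ordinary categories with fewer than $\kappa$ maps. For inaccessible $\kappa$ these are all the small limits and colimits of a Grothendieck universe. A category is {\bf bicomplete} if it has both, and a functor is {\bf continuous}, {\bf cocontinuous}, or {\bf bicontinuous} if it preserves limits, colimits, or both. For a functor of several variables these words refer to \emph{each variable separately}. A contravariant variable ranges over the opposite category.

Categories with chosen limits and colimits are the models of a $\kappa$-ary essentially algebraic theory, so there is a free one \cite{AR94} on each small category $\A$. We write it $j:\A\to\Lambda\A$ and call the objects $j(a)$ {\bf generators}. It is small and has the following properties.
\begin{description}
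\item[{[$\Lambda$.1]}] Every functor from $\A$ to a category with chosen limits and colimits extends uniquely to a functor on $\Lambda\A$ preserving the choices.
\item[{[$\Lambda$.2]}] A class of objects which contains the generators and is closed under limits and colimits contains every object.
\item[{[$\Lambda$.3]}] Suppose $p:\E\to\Lambda\A$ is such that each diagram in $\E$ has a limit and a colimit lying over the chosen ones. Then every lifting of $j$ through $p$ extends to a bicontinuous section of $p$.
\end{description}
Here [$\Lambda$.1] is freeness, [$\Lambda$.3] follows from it, and [$\Lambda$.2] is [$\Lambda$.3] for the inclusion of a full subcategory. Clearly $\Lambda$ commutes with taking opposites and with conjugating the scalars. We write $H|$ for the restriction of a functor $H$ along $j$ in all its variables.

Recall that a {\bf wedge} for $P:\B^\op\times\B\to\V$ is a family $w_X\in P(X,X)$ with $f_*w_X=f^*w_Y$ for all $f:X\to Y$. The wedges form the end $\int_XP(X,X)$.

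\begin{lem}\label{wedge}
Let $P\to P'$ be a natural transformation of functors $(\Lambda\A)^\op\times\Lambda\A\to\V$. Suppose that for every limit $X=\lim X_i$ in either variable, the other being fixed, the map
\[ P(X)\longrightarrow P'(X)\times_{\lim P'(X_i)}\lim P(X_i) \]
is bijective. If $w'$ is a wedge for $P'$, then each wedge for $P|$ lying over $w'$ extends uniquely to a wedge for $P$ lying over $w'$.
\end{lem}
\begin{proof}
Let $\E$ have as objects the pairs $(X,x)$ with $x\in P(X,X)$ over $w'_X$, and as maps $(X,x)\to(Y,y)$ the maps $f:X\to Y$ with $f_*x=f^*y$. Take a diagram $(X_i,x_i)$ in $\E$ and a limit cone $\pi_i:X\to X_i$. The elements $\pi_i^*x_i\in P(X,X_i)$ are compatible and lie over $\pi_{i*}w'_X$. So there is a unique $x$ over $w'_X$ with $\pi_{i*}x=\pi_i^*x_i$ for all $i$.

Given $(Y,y)$ and any $f:Y\to X$, the elements $f_*y$ and $f^*x$ have the same image in $P'(Y,X)$. They are therefore equal just when they are equal after each $\pi_{i*}$, that is, just when each $f\pi_i$ is a map of $\E$. Thus $\E\to\Lambda\A$ creates limits. Dually it creates colimits. Its sections are the wedges over $w'$, so [$\Lambda$.3] gives existence and [$\Lambda$.2] gives uniqueness.
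\end{proof}

Taking $P'$ to be terminal, and then $P(X,Y)=\E(KX,HY)$, gives:

\begin{cor}\label{end}
If $P$ is continuous then restriction $\int_XP(X,X)\to\int_aP(ja,ja)$ is bijective. In particular, $\Nat(K,H)\cong\Nat(K|,H|)$ whenever $K:\Lambda\A\to\E$ is cocontinuous and $H:\Lambda\A\to\E$ is continuous.
\end{cor}

\subsection{Cofree functors}

Let $\E$ be bicomplete. The first step is to show that the cocontinuous functors $\Lambda\A\to\E$ form a bicomplete category.

\begin{defi}
A {\bf resolution} of a functor $G:\Lambda\A\to\E$ is a transformation $\varepsilon:H\to G$, with $H$ cocontinuous, such that:
\begin{description}
\item[{[R.1]}] $\varepsilon$ is invertible at the generators;
\item[{[R.2]}] for each limit $X=\lim X_i$, the map $HX\to GX\times_{\lim GX_i}\lim HX_i$ is invertible.
\end{description}
\end{defi}

\begin{lem}\label{resolution}
Every $G$ has a resolution. If $\varepsilon:H\to G$ is a resolution and $Q:(\Lambda\A)^\op\times\E\to\V$ is continuous, then $\varepsilon$ induces a bijection $\int_XQ(X,HX)\to\int_XQ(X,GX)$.
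\end{lem}
\begin{proof}
Consider the comma category of triples $(X,E,E\to GX)$. A diagram $(X_i,E_i)$ in it has colimit $(\colim X_i,\colim E_i)$. Its limit is $(X,\,GX\times_{\lim GX_i}\lim E_i)$, where $X=\lim X_i$. By [$\Lambda$.3], the lifting $a\mapsto(ja,Gja,1)$ extends to a bicontinuous section $X\mapsto(X,HX,\varepsilon_X)$, and this is a resolution.

For the second claim apply Lemma~\ref{wedge} to $Q(X,HY)\to Q(X,GY)$. Its hypothesis holds in $X$ because both sides are continuous in $X$, and in $Y$ by [R.2]. By [R.1], each wedge for the target has exactly one lifting on the generators.
\end{proof}

Write $\Coc(\Lambda\A_1,\dots,\Lambda\A_n;\E)$ for the category of cocontinuous functors of $n$ variables. For $n=0$ it is $\E$.

\begin{cor}\label{bicomplete}
The category $\Coc(\Lambda\A_1,\dots,\Lambda\A_n;\E)$ is bicomplete, with pointwise colimits. If $\Phi:\E\to\E'$ is a bicontinuous functor between bicomplete categories, then composition with $\Phi$ is a bicontinuous functor $\Phi_*$ between these functor categories.
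\end{cor}
\begin{proof}
Let $n=1$. Taking $Q(X,E)=\E(KX,E)$ with $K$ cocontinuous shows that a resolution is a coreflection into the cocontinuous functors. Hence limits are resolutions of pointwise limits. The functor $\Phi$ preserves pointwise limits, pointwise colimits, and resolutions. The general case follows by induction, since currying identifies the category with $\Coc(\Lambda\A_1;\Coc(\Lambda\A_2,\dots,\Lambda\A_n;\E))$.
\end{proof}

\begin{defi}
A cocontinuous $H:\Lambda\A_1\times\dots\times\Lambda\A_n\to\E$ is {\bf cofree} if restriction $\Nat(K,H)\to\Nat(K|,H|)$ is bijective for every cocontinuous $K$. Dually, a continuous $H$ is {\bf free} if $\Nat(H,K)\to\Nat(H|,K|)$ is bijective for every continuous $K$.
\end{defi}

An isomorphism between the restrictions of two cofree functors extends uniquely to an isomorphism. For $n=0$ every object is cofree.

\begin{prop}\label{cofree}
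The following statements and their duals hold.
\begin{enumerate}[(i)]
\item Every $F:\A_1\times\dots\times\A_n\to\E$ is the restriction of a cofree functor.
\item A functor of one variable is cofree if and only if it is bicontinuous.
\item Divide the variables of a cocontinuous $H$ into two lists $\vec X,\vec Y$, and let $H^\sharp$ send $\vec X$ to $H(\vec X,-)$ in the category of cocontinuous functors of $\vec Y$. Then $H$ is cofree if and only if $H^\sharp$ is cofree and $H(\vec a,-)$ is cofree for all generators $\vec a$.
\item If $H$ is cofree and $\Phi:\E\to\E'$ is bicontinuous, then $\Phi H$ is cofree.
\item If $H$ and $T$ are cofree and $T$ sends lists of generators to generators, then $H(\dots,T(\vec Z),\dots)$ is cofree.
\end{enumerate}
\end{prop}
\begin{proof}
A bicontinuous functor of one variable is cofree by Corollary~\ref{end}. With [$\Lambda$.1] this gives (i) for $n=1$, and (ii) follows from the uniqueness of cofree extensions.

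The conditions in (iii) are sufficient because, for cocontinuous $K$, they give
\begin{align*}
\Nat(K,H)=\Nat(K^\sharp,H^\sharp)&\cong\textstyle\int_{\vec a}\Nat\big(K(\vec a,-),H(\vec a,-)\big)\\
&\cong\textstyle\int_{\vec a}\Nat\big(K(\vec a,-)|,H(\vec a,-)|\big)=\Nat(K|,H|).
\end{align*}
Now (i) follows by induction on $n$. Divide the variables into two non-empty lists and extend each $F(\vec a,-)$ cofreely. By cofreeness this is functorial in $\vec a$, and it takes values in a bicomplete category by Corollary~\ref{bicomplete}. Extend this functor cofreely in turn. The result satisfies the conditions in (iii) for the chosen division, so it is cofree. The division was arbitrary and cofree extensions are unique, so those conditions are also necessary. (When a list is empty there is nothing to prove.)

Part (iv) follows by induction from (ii) and (iii): with $\vec X$ a single variable, $(\Phi H)^\sharp=\Phi_*H^\sharp$ is bicontinuous by Corollary~\ref{bicomplete}. For (v), let $\vec X$ be the single variable being substituted. Then $H^\sharp$ is bicontinuous, so $H^\sharp T$ is cofree by (iv). Also $H(T(\vec z),-)$ is cofree for generators $\vec z$, so (iii) applies.
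\end{proof}

\begin{prop}[Joyal]\label{soft}
The functor $j$ is full and faithful and $\Hom:(\Lambda\A)^\op\times\Lambda\A\to\V$ is free. For a generator $a$, the functors $\Hom(a,-)$ and $\Hom(-,a)$ are bicontinuous. In the plain setting, every map $\lim X_l\to\colim Y_i$ factors through a projection or an injection. In the $k$-linear setting, it is a finite sum of maps which do.
\end{prop}
\begin{proof}
Let $H$ be the free extension of $\A(-,-)$. For continuous $P$, Corollary~\ref{end} gives
\[ \Nat(\Hom,P)\cong\textstyle\int_XP(X,X)\cong\int_aP(ja,ja)\cong\Nat(\A(-,-),P|)\cong\Nat(H,P). \]
So the map $H\to\Hom$ induced by $j$ is invertible. This proves the first sentence, and the second follows from the duals of Proposition~\ref{cofree}(ii) and (iii).

Put $X=\lim X_l$ and $Y=\colim Y_i$. By the Yoneda lemma, $\colim_i\Hom(-,Y_i)\to\Hom(-,Y)$ is a reflection into the continuous functors $(\Lambda\A)^\op\to\V$. It therefore satisfies the dual of [R.2]. This exhibits $\Hom(X,Y)$ as a pushout of $\colim_l\Hom(X_l,Y)$ and $\colim_i\Hom(X,Y_i)$.
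\end{proof}

From now on we regard $\A$ as a full subcategory of $\Lambda\A$.

\subsection{Coherence from acyclicity}

A linear distributor has neither a cocontinuous source nor a continuous target, so cofreeness alone does not extend it. The following lemma supplies what is needed.

\begin{lem}\label{forest}
Take a finite forest with a variable $X_e\in\Lambda\A_e$ for each edge $e$. For each vertex $v$ let $H_v$ be a cofree functor, into a bicomplete category $\E_v$, of the variables on the edges at $v$. Suppose each variable is covariant at one end of its edge and contravariant at the other. If $R:\prod_v\E_v\to\V$ is continuous, then restricting all the variables to generators is a bijection on $\int_{(X_e)}R\big((H_v)_v\big)$.
\end{lem}
\begin{proof}
We use induction on the number of edges, the case of none being trivial. Choose a leaf $v$, joined to $w$ by an edge with variable $X\in\Lambda\A$. Replacing $\A$ by its opposite if necessary, assume $X$ is contravariant at $v$. For $F\in\Coc(\Lambda\A;\E_w)$, and objects $\vec E$ at the remaining vertices, put
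\[ R'(F,\vec E)=\textstyle\int_XR(H_vX,FX,\vec E). \]
This is continuous in $\vec E$. As $H_v$ is bicontinuous, $Q(X,W)=R(H_vX,W,\vec E)$ is continuous. The limit $F$ of a diagram $F_i$ of cocontinuous functors is a resolution of its pointwise limit, so Lemma~\ref{resolution} gives
\[ R'(F,\vec E)\cong\textstyle\int_XQ(X,\lim F_iX)\cong\lim R'(F_i,\vec E). \]
Thus $R'$ is continuous.

Delete $v$ and its edge, and replace $H_w$ by its curried form with values in $\Coc(\Lambda\A;\E_w)$. This is cofree by Proposition~\ref{cofree}(iii). The induction hypothesis for $R'$ lets us restrict every variable except $X$ to generators. Once that is done, $H_w$ is bicontinuous in $X$ by Proposition~\ref{cofree}(ii) and (iii), and Corollary~\ref{end} lets us restrict $X$ too.
\end{proof}

Consider parallel functors $S=M(S_1,\dots,S_m)$ and $T=N(T_1,\dots,T_n)$, where $M$ is cocontinuous, $N$ is continuous, each $S_i$ is free, and each $T_l$ is cofree. Suppose every variable belongs to exactly one $S_i$ and exactly one $T_l$. The {\bf shape} of this pair is the multigraph whose vertices are the $S_i$ and $T_l$, with one edge for each variable. We record it by listing the variables in blocks. For example, $A\,|\,BC\vdash AB\,|\,C$ is a path with three edges.

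\begin{prop}\label{acyclic}
If the shape is acyclic, then $\Nat(S,T)\to\Nat(S|,T|)$ is bijective.
\end{prop}
\begin{proof}
Apply Lemma~\ref{forest} to the functors $S_i^\op$ and $T_l$, with $R=\Hom(M(-),N(-))$.
\end{proof}

The hypothesis has the form of the Danos--Regnier criterion for proof nets with mix \cite{DR89,FR94}.

\section{Bicomplete dagger linearly distributive categories}

We now extend the structure of a dagger LDC to its bicompletion. We then determine when the result has duals, and find its core.

\subsection{Dagger isomix categories}

We follow the terminology of \cite{CCS21}. An LDC \cite{CS97} has monoidal structures $(\ox,\top)$ and $(\oa,\bot)$ and coherent distributors
\[ \partial^L:A\ox(B\oa C)\to(A\ox B)\oa C,\qquad \partial^R:(A\oa B)\ox C\to A\oa(B\ox C). \]
It is {\bf mix} when it has a map $\bot\to\top$ for which the two induced maps $A\ox B\to A\oa B$ agree. Their common value is the mixor $\mx$. It is {\bf isomix} when $\bot\to\top$ is invertible. The {\bf core} \cite{BCS00} consists of the objects $U$ for which all $\mx_{U,X}$ and $\mx_{X,U}$ are invertible. It is closed under retracts and, in the $k$-linear setting, finite biproducts. An isomix category is {\bf compact} if it equals its core.

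A {\bf duality} $B\dashv A$ consists of $\eta:\top\to B\oa A$ and $\epsilon:A\ox B\to\bot$ satisfying the snake equations. An LDC is {\bf $*$-autonomous} if every $A$ has duals $A^*\dashv A\dashv{}^*\!A$. Symmetry is never assumed unless stated.

A {\bf dagger} is a contravariant functor with natural isomorphisms
\[ \lambda_\ox:A^\dagger\ox B^\dagger\to(A\oa B)^\dagger,\qquad \lambda_\oa:A^\dagger\oa B^\dagger\to(A\ox B)^\dagger,\qquad \iota:A\to A^{\dagger\dagger} \]
and isomorphisms $\top\to\bot^\dagger$, $\bot\to\top^\dagger$, subject to [$\dagger$-ldc.1]--[$\dagger$-ldc.6] of \cite[Section 3.2]{CCS21}. In the symmetric and mix cases it must also satisfy [$\dagger$-ldc.7] and [$\dagger$-mix].

\begin{defi}
A {\bf bicomplete LDC} is an LDC whose underlying category is bicomplete, whose tensor is cocontinuous, and whose par is continuous.
\end{defi}

\subsection{Extending the structure}

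\begin{thm}\label{ldc}
If $\X$ is a small LDC, then $\Lambda\X$ is a bicomplete LDC and $\X\to\Lambda\X$ preserves the structure strictly. Any symmetry, mix map, or dagger of $\X$ extends to $\Lambda\X$, together with the compatibilities between them. In particular, if $\X$ is $\dagger$-isomix then so is $\Lambda\X$.
\end{thm}
\begin{proof}
Let $\ox$ be the cofree extension of the tensor of $\X$, let $\oa$ be the free extension of its par, and keep the same units. Each axiom equates two natural transformations which agree on generators, so we need only check that their type is one for which restriction is injective.

\emph{Monoidal structures.} By Proposition~\ref{cofree}(v), every functor built from $\ox$, $\top$, and distinct variables is cofree. So the associator, the unitors, and any symmetry extend uniquely to natural isomorphisms, and their axioms hold. The par is dual.

\emph{Distributors.} The types of $\partial^L$ and $\partial^R$ have the acyclic shapes $A\,|\,BC\vdash AB\,|\,C$ and $AB\,|\,C\vdash A\,|\,BC$, so both extend by Proposition~\ref{acyclic}. Up to reversing the order of the factors and passing to the opposite LDC, neither of which changes the graph, the axioms of \cite{CS97} have the following types and shapes:
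\[\begin{array}{ll}
\top\ox(A\oa B)\to A\oa B & AB\vdash A\,|\,B\\
(A\ox B)\ox(C\oa D)\to(A\ox(B\ox C))\oa D\qquad & A\,|\,B\,|\,CD\vdash ABC\,|\,D\\
(A\oa B)\ox(C\oa D)\to A\oa((B\ox C)\oa D) & AB\,|\,CD\vdash A\,|\,BC\,|\,D.
\end{array}\]
All three are trees. The axiom relating the distributors to the symmetries has the type of $\partial^R$. The mix axiom has type $A\ox B\to A\oa B$, with the acyclic shape $A\,|\,B\vdash A\,|\,B$.

\emph{Dagger.} Extend $(-)^\dagger$ to a bicontinuous functor $(\Lambda\X)^\op\to\Lambda\X$. Let the variables under a single dagger range over $(\Lambda\X)^\op$, with conjugated scalars in the $k$-linear setting. On that category $\oa$ is cofree and $\ox$ is free. By Proposition~\ref{cofree}(iv) and (v), the source and target of $\lambda_\ox$ are both cofree, and those of $\lambda_\oa$ are both free. The source and target of $\iota$ are bicontinuous. So all three extend to natural isomorphisms.

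Each diagram in [$\dagger$-ldc.1], [$\dagger$-ldc.2], [$\dagger$-ldc.4], [$\dagger$-ldc.6], and [$\dagger$-ldc.7] runs from a cocontinuous functor to a cofree one, or from a free functor to a continuous one. The axioms [$\dagger$-ldc.5] and [$\dagger$-mix] involve only the units. The first diagram of [$\dagger$-ldc.3] has type
\[ A^\dagger\ox(B^\dagger\oa C^\dagger)\to((A\oa B)\ox C)^\dagger. \]
Take $N(P,Q)=(P\ox Q)^\dagger$, which is continuous on $(\Lambda\X)^\op$, with $T_1=A\oa B$ and $T_2=C$. The shape is then $A\,|\,BC\vdash AB\,|\,C$. The second diagram is its mirror image.
\end{proof}

When $A=\lim A_i$ and $B=\lim B_l$, the functor $A\ox-$ is a resolution of $\lim_i(A_i\ox-)$. So [R.2] gives
\[ A\ox B\;\cong\;\lim\nolimits_i(A_i\ox B)\times_{\lim_{i,l}(A_i\ox B_l)}\lim\nolimits_l(A\ox B_l). \]
This is a categorical form of Conway's sum of games, in which a move is made in either component.

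A {\bf Frobenius functor} is a functor with a $\ox$-monoidal structure $m$ and a $\oa$-comonoidal structure $n$ satisfying [F.1] and [F.2] of \cite[Lemma 3.2]{CCS21}. A {\bf $\dagger$-isomix functor} also respects the mix map and its inverse, and has an invertible preservator $\rho:F(A^\dagger)\to F(A)^\dagger$ satisfying [$\dagger$-isomix], [P.1], and [P.2] of \cite[Section 3.4]{CCS21}. Functors of either kind form a groupoid, whose maps are the natural isomorphisms commuting with this structure.

\begin{thm}\label{universal}
Let $\Y$ be a bicomplete LDC. Restriction is an equivalence from the groupoid of bicontinuous Frobenius functors $\Lambda\X\to\Y$ to the groupoid of Frobenius functors $\X\to\Y$. When $\X$ and $\Y$ are $\dagger$-isomix, the same holds for $\dagger$-isomix functors.
\end{thm}
\begin{proof}
Extend $F:\X\to\Y$ bicontinuously. Then $FA\ox FB$ is cocontinuous and $F(A\ox B)$ is cofree. So $m$ extends uniquely, and its axioms hold for the same reason. The case of $n$ is dual. Axiom [F.1] has type $FA\ox F(B\oa C)\to F(A\ox B)\oa FC$ and shape $A\,|\,BC\vdash AB\,|\,C$, and [F.2] is its mirror image.

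The mix conditions involve only the units. The source and target of $\rho$ are bicontinuous, so $\rho$ extends uniquely to an isomorphism. Likewise an isomorphism between two functors on $\X$ extends uniquely. Every remaining equation either involves only the units, or runs from a cocontinuous functor to a cofree one, or runs from a free functor to a continuous one.
\end{proof}

\subsection{Duals and the core}

Let $\Kar\X\subseteq\Lambda\X$ be the full subcategory of retracts of generators or, in the $k$-linear setting, of retracts of finite biproducts of generators. This is the {\bf Cauchy completion} of $\X$. It is closed under $\ox$, $\oa$, and any dagger.

Call $U\in\Lambda\X$ {\bf prime} if, whenever it is a retract of the limit or the colimit of a diagram $(Y_i)$, it is a retract of some $Y_i$. In the $k$-linear setting we ask instead that it be a retract of a finite biproduct of the $Y_i$.

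\begin{lem}\label{prime}
The prime objects of $\Lambda\X$ are exactly the objects of $\Kar\X$.
\end{lem}
\begin{proof}
If $U\in\Kar\X$ then $\Hom(U,-)$ and $\Hom(-,U)$ are bicontinuous by Proposition~\ref{soft}, so $U$ is prime.

Conversely, put $L_0=\Kar\X$ and take unions at limit ordinals. Let $L_{\alpha+1}$ consist of the retracts of colimits of diagrams in $L_\alpha$ when $\alpha$ is even, and of the retracts of limits when $\alpha$ is odd. Each $L_\alpha$ is closed under retracts and, in the $k$-linear setting, finite biproducts. As $\kappa$ is regular, [$\Lambda$.2] gives $\Lambda\X=\bigcup_{\alpha<\kappa}L_\alpha$. A prime object of $L_{\alpha+1}$ lies in $L_\alpha$, so the first stage containing it is $L_0$.
\end{proof}

\begin{thm}\label{duals}
For a small LDC $\X$, the LDC $\Lambda\X$ is $*$-autonomous if and only if $\Kar\X$ is.
\end{thm}
\begin{proof}
If $\Lambda\X$ is $*$-autonomous, taking left or right duals is a contravariant equivalence. It preserves prime objects, so $\Kar\X$ is closed under duals.

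Conversely, the left duals of the generators form a functor $\X^\op\to\Lambda\X$. Extend it to a bicontinuous functor $(-)^*$. The units and counits are wedges for the restrictions of the continuous functors
\[ (A,B)\mapsto\Hom(\top,A^*\oa B),\qquad (A,B)\mapsto\Hom(A\ox B^*,\bot). \]
By Corollary~\ref{end} they extend to wedges $\eta$ and $\epsilon$. The wedge conditions make the two snake composites natural transformations $A\to A$ and $A^*\to A^*$. These are identities at the generators, hence everywhere by Corollary~\ref{end}. Right duals are obtained in the same way.
\end{proof}

\begin{thm}\label{core}
If $\X$ is a small mix category then $\Core(\Lambda\X)=\Core(\Kar\X)$. Moreover $\Core(\Lambda\X)\neq\Lambda\X$, unless the setting is $k$-linear and every object of $\X$ is zero.
\end{thm}
\begin{proof}
For a generator $U$ the functors $U\ox-$, $-\ox U$, $U\oa-$, and $-\oa U$ are bicontinuous. Hence they are so for every $U\in\Kar\X$. The mixors of such a $U$ are therefore invertible everywhere as soon as they are invertible at the generators. It remains to show that every $U\in\Core(\Lambda\X)$ is prime.

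By duality it suffices to treat a retract of a colimit. Let $Y=\colim Y_i$ with injections $\sigma_i$, and let $s:U\to Y$ and $r:Y\to U$ satisfy $sr=1$. Let $W$ be the product of countably many copies of $\top$. For any $Z$, its projections induce maps $q^Z_n:Z\ox W\to Z$, natural in $Z$. Since $U\ox-\cong U\oa-$ is continuous, the maps $q^U_n$ make $U\ox W$ a countable power of $U$. Thus
\[ s\ox1:U\ox W\longrightarrow Y\ox W=\colim(Y_i\ox W) \]
goes from a limit to a colimit, and Proposition~\ref{soft} applies to it.

In the $k$-linear setting we obtain finite sums
\[ s\ox1=\textstyle\sum_{n\in F}q^U_nf_n+\sum_ig_i(\sigma_i\ox1). \]
Choose $m\notin F$ and $d:U\to U\ox W$ with $dq^U_m=1$ and $dq^U_n=0$ for $n\neq m$. Then
\[ 1_U=d\,(s\ox1)\,q^Y_m\,r=\textstyle\sum_id\,g_i\,q^{Y_i}_m\,\sigma_i\,r, \]
so $U$ is a retract of a finite biproduct of the $Y_i$.

In the plain setting, suppose first that $s\ox1=g(\sigma_i\ox1)$. The same calculation, with $d$ the diagonal, makes $U$ a retract of $Y_i$. Otherwise the monic map $s\ox1$ factors through some $q_n^U$, which is then monic. This forces $U$ to be subterminal, that is, the diagonal $U\to U\times U$ is invertible. Let $0$ be the initial object. Since $-\oa0$ preserves products, $U\oa0\cong U\ox0\cong0$ is also subterminal. Now extend a constant functor to a bicontinuous functor from $\Lambda\X$ to the category of rings. It sends $0$ to $\mathbb Z$, whose diagonal is not invertible. So this second case cannot occur.

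Finally, $\Kar\X\neq\Lambda\X$. In the plain setting the initial object is not prime. In the $k$-linear setting let $U$ be a countable copower of a non-zero generator. Then $1_U$ is not a finite sum of maps factoring through the injections, so $\Hom(U,-)$ is not cocontinuous.
\end{proof}

\section{Unitary cores}

This section applies the bicompletion to the unitary construction. Recall that an object of $\Unitary(\Y)$, for a $\dagger$-isomix category $\Y$, is an object $A\in\Core(\Y)$ with an isomorphism $\alpha:A\to A^\dagger$ such that $\alpha=\iota\alpha^\dagger$. The maps $f:(A,\alpha)\to(B,\beta)$ are all the maps $A\to B$. This is a unitary category, and $f^\ddagger=\beta f^\dagger\alpha^{-1}$ makes it a dagger monoidal category \cite[Propositions 5.11, 5.15]{CCS21}. A {\bf MUC} is a strong $\dagger$-isomix functor from a unitary category into the core of a $\dagger$-isomix category.

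\subsection{The left adjoint}

\begin{thm}\label{adjoint}
For every small unitary category $\U$, the inclusion $\U\to\Lambda\U$ is a full and faithful MUC, and $\Core(\Lambda\U)=\Kar\U$. For every bicomplete $\dagger$-isomix category $\Y$ there is an equivalence between the groupoids of
\begin{enumerate}[(i)]
\item bicontinuous $\dagger$-isomix functors $\Lambda\U\to\Y$ which send the core into the core, and
\item $\dagger$-isomix functors $\U\to\Unitary(\Y)$ which preserve unitary structure.
\end{enumerate}
\end{thm}
\begin{proof}
As $\U$ is compact, so is $\Kar\U$. The first sentence therefore follows from Theorems~\ref{ldc} and~\ref{core}. A functor sends $\Kar\U$ into $\Core(\Y)$ just when it sends $\U$ there. So Theorem~\ref{universal} identifies (i) with the $\dagger$-isomix functors $\U\to\Core(\Y)$. By \cite[Proposition 5.17]{CCS21}, each of these lifts uniquely to a functor as in (ii). Isomorphisms lift too, because $\Unitary(\Y)\to\Y$ is full and faithful.
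\end{proof}

\subsection{The range of the unitary construction}

A map $h$ is {\bf regular} if $hgh=h$ for some $g$.

\begin{defi}
A dagger category {\bf splits forms} if every regular self-adjoint $h:A\to A$ can be written as $h=rr^\dagger$ with $r:A\to B$ a split epimorphism. In the $k$-linear setting we also require finite biproducts.
\end{defi}

Restricted to invertible $h$, this factorization is the indefiniteness of \cite{SS23}.

\begin{thm}\label{range}
For a small dagger monoidal category $\D$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\D$ is dagger equivalent to the unitary core of a bicomplete $\dagger$-isomix category;
\item $\D$ splits forms;
\item the dagger monoidal functor $\D\to\Unitary(\Lambda\D)$, $A\mapsto(A,1)$, is a dagger equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
{\bf (i) $\Rightarrow$ (ii).} Let $\Y$ be bicomplete and let $h=h^\ddagger=hgh$ on $(A,\alpha)\in\Unitary(\Y)$. Replacing $g$ by $ghg^\ddagger$, assume $g=g^\ddagger$. Then $e=hg$ is idempotent and $e^\ddagger=gh$. Split $e$ in $\Y$ as $e=rs$, with $r:A\to B$ and $sr=1$. The retract $B$ lies in the core. Put $\beta=sh\alpha s^\dagger$ and $\gamma=r^\dagger\alpha^{-1}gr$. Then
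\begin{align*}
\beta\gamma&=s\,h\,e^\ddagger g\,r=ser=1,\\
\gamma\beta&=r^\dagger\alpha^{-1}gh\,\alpha\,s^\dagger=r^\dagger e^\dagger s^\dagger=1,\\
\iota\beta^\dagger&=s\,\iota\,\alpha^\dagger h^\dagger s^\dagger=s\,\alpha\,h^\dagger s^\dagger=\beta.
\end{align*}
So $(B,\beta)$ is an object of $\Unitary(\Y)$, and $rr^\ddagger=ehe^\ddagger=h$. In the $k$-linear setting, a finite biproduct of objects $(A_i,\alpha_i)$ lies in the core and carries the diagonal form with entries $\alpha_i$.

{\bf (ii) $\Rightarrow$ (iii).} The functor is full and faithful. We must show that each $(B,\beta)$ is unitarily isomorphic to an object of $\D$. By Theorem~\ref{core}, $B$ lies in $\Kar\D$. Using the biproducts of $\D$ in the $k$-linear setting, there are $A\in\D$, $s:B\to A$, and $t:A\to B$ with $st=1$. The self-adjoint map $h=tt^\ddagger$ on $(A,1)$ is regular, with $g=s^\ddagger s$. Hence $h=rr^\ddagger$ for some $r:A\to C$ in $\D$ with a section $c$. Put $u=sr:B\to C$. Then
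\[ uu^\ddagger=shs^\ddagger=1,\qquad u^\ddagger=r^\ddagger s^\ddagger=chs^\ddagger=ct,\qquad u^\ddagger u=(ct)(ct)^\ddagger=chc^\ddagger=1. \]

{\bf (iii) $\Rightarrow$ (i).} This follows from Theorem~\ref{ldc}.
\end{proof}

\subsection{Examples}

Take $k=\mathbb C$, and let $\FHilb$ and $\Hilb$ be small versions of the categories of finite dimensional and of separable Hilbert spaces. Both are Cauchy complete.

The category $\Lambda\FHilb$ is a non-compact, bicomplete, symmetric, $*$-autonomous $\dagger$-isomix category. Its core is equivalent to $\FHilb$. Its unitary core consists of the finite dimensional spaces with a non-degenerate Hermitian form. Indefinite forms are unavoidable: the map $-1$ on $\mathbb C$ does not split, so $\FHilb$ is not the whole unitary core of any bicomplete $\dagger$-isomix category.

The core of $\Lambda\Hilb$ is equivalent to $\Hilb$. Its unitary core consists of the Hilbert spaces with an invertible self-adjoint operator, that is, the separable Krein spaces. Since $\Hilb$ is not compact closed, $\Lambda\Hilb$ is not $*$-autonomous.

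\section{Mixed unitary categories with duals}

Bicompletion alone does not create duals. In this section we show that a $*$-autonomous extension nevertheless always exists, and determine when it can be symmetric.

\subsection{Adjoining duals}

Duals can be adjoined freely to a monoidal category without changing its hom-sets. This is due to Delpeuch \cite{Del20} and to Coulembier, Street, and van den Bergh \cite{CSV21}. We add the dagger, and include a short proof for the presentation we use.

\begin{lem}\label{rigid}
Every small dagger monoidal category $\D$ has a full and faithful strong $\dagger$-isomix functor into a small compact $*$-autonomous $\dagger$-isomix category $\D'$.
\end{lem}
\begin{proof}
The coherence isomorphisms of $\D$ are unitary, so the usual strictification respects the dagger, and we may assume $\D$ is strict. Let $\D'$ be the strict monoidal category presented by $\D$ together with, for $A\in\D$ and $n\in\mathbb Z$, objects $A^{(n)}$ and maps
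\[ \eta_n:I\to A^{(n+1)}\ox A^{(n)},\qquad\epsilon_n:A^{(n)}\ox A^{(n+1)}\to I, \]
subject to $A^{(0)}=A$ and the snake equations. Every object of $\D'$ has both duals. The assignments $(A^{(n)})^\dagger=A^{(-n)}$, $\eta_n^\dagger=\epsilon_{-n-1}$, and $\epsilon_n^\dagger=\eta_{-n-1}$ preserve the relations. They extend the dagger of $\D$ to a contravariant strict monoidal involution. So $\D'$ is a compact $\dagger$-isomix category, with $\oa=\ox$.

The category $\D'$ is the colimit of a chain starting at $\D$, each step $\Omega:\B\to\B'$ of which adjoins duals, all on the same side, to a set of existing objects. It suffices to show that such an $\Omega$ is full and faithful. Reversing the tensor if necessary, assume each new object $K$ comes with a duality $K\dashv J$, where $J\in\B$.

The category $\B'$ acts strictly on its $\V$-valued presheaves by $X^\sharp F=F(X\ox-)$, reversing both maps and tensors. Each duality makes $K^\sharp$ right adjoint to $J^\sharp$. Likewise $\B$ acts on its own presheaves by $A^\flat F=F(A\ox-)$. Each $J^\flat$ has a right adjoint, given by Kan extension, so the presentation extends $(-)^\flat$ to an action of $\B'$.

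Let $\Omega^*$ denote restriction of presheaves. Define $\theta_X:\Omega^*X^\sharp\to X^\flat\Omega^*$ to be the identity for $X\in\B$, to be the mate of $J^\flat\Omega^*=\Omega^*J^\sharp$ for $X=K$, and by pasting on words. It is natural for maps of $\B$, and for the new units and counits by the mate equations. Hence it is natural for all maps of $\B'$.

For $f:\Omega A\to\Omega B$, let $t(f)\in\B(A,B)$ be the image of $1_B$ under $f^\flat$, taken at the presheaf $\B(-,B)$ and the object $I$. Clearly $t(\Omega g)=g$. Put $F=\B'(-,\Omega B)$. Naturality of $\theta$ gives $\Omega^*f^\sharp_F=f^\flat_{\Omega^*F}$. The left side sends $1_{\Omega B}$ to $f$. The right side sends it to $\Omega t(f)$, by naturality of $f^\flat$ along $\B(-,B)\to\Omega^*F$. So $t$ is inverse to $\Omega$.
\end{proof}

A {\bf dagger trace} on a symmetric dagger monoidal category is a trace, in the sense of \cite{JSV96}, with $\mathrm{Tr}(f^\dagger)=\mathrm{Tr}(f)^\dagger$. In the $k$-linear setting it is required to be $k$-linear.

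\begin{thm}\label{embedding}
For every small dagger monoidal category $\D$ there is a full and faithful MUC $\D\to\Y$ with $\Y$ bicomplete and $*$-autonomous. When $\D$ is symmetric, this MUC can be chosen symmetric if and only if $\D$ has a dagger trace.
\end{thm}
\begin{proof}
Take $\Y=\Lambda\D'$, with $\D'$ as in Lemma~\ref{rigid}. It is $\dagger$-isomix by Theorem~\ref{ldc} and $*$-autonomous by Theorem~\ref{duals}. Its core contains $\D'$ by Theorem~\ref{core}.

Suppose $\D$ has a dagger trace. Joyal, Street, and Verity \cite{JSV96} construct a compact closed category $\mathsf{Int}(\D)$ whose maps $(A,A')\to(B,B')$ are the maps $A\ox B'\to B\ox A'$ of $\D$. They show that $A\mapsto(A,I)$ is a full and faithful strong symmetric monoidal functor. The dagger in $\D$ of such a map is a map $(B,B')\to(A,A')$. The composite of $f$ with $g:(B,B')\to(C,C')$ is the trace over $B'$ of
\[ AC'B'\cong AB'C'\xrightarrow{f\ox1}BA'C'\cong BC'A'\xrightarrow{g\ox1}CB'A'\cong CA'B', \]
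where tensors are suppressed. As the trace commutes with the dagger, the dagger of this composite is the composite of $g^\dagger$ with $f^\dagger$. The tensor of $\mathsf{Int}(\D)$ is that of $\D$ conjugated by symmetries, and its coherence isomorphisms are tensors of unitary maps of $\D$. So $\mathsf{Int}(\D)$ is a symmetric dagger monoidal category, and we take $\Y=\Lambda\mathsf{Int}(\D)$.

Conversely, suppose $\D\to\Y$ is a symmetric MUC of the stated kind. The core of $\Y$ is closed under duals and daggers \cite[Lemmas 2.10, 3.14]{CCS21}. So it is compact closed, and the dagger is a strong symmetric monoidal functor $\Core(\Y)^\op\to\Core(\Y)$. Such a functor preserves dualities, and hence the canonical trace, which is the same in a compact closed category and in its opposite. By fullness and faithfulness this trace restricts to $\D$. The restriction is a dagger trace because the preservator is monoidal.
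\end{proof}

\subsection{Example: Hilbert spaces}

Theorem~\ref{embedding} gives a $\mathbb C$-linear bicomplete $*$-autonomous $\dagger$-isomix category $\Y$ in which every separable Hilbert space is a unitary object with duals. The maps between these objects are the bounded operators, their dagger is the adjoint, and their tensor and par are both the Hilbert tensor product.

No such $\Y$ is cyclic. Indeed, suppose $\psi:A^*\to{}^*\!A$ is a natural isomorphism. For an endomorphism $f$ of a core object $A$, define $\mathrm{tr}(f)$ to be
\[ \top\xrightarrow{\eta}A^*\oa A\xrightarrow{\psi\oa f}{}^*\!A\oa A\xrightarrow{\mx^{-1}}{}^*\!A\ox A\xrightarrow{\epsilon}\bot. \]
This is additive, and $\mathrm{tr}(fg)=\mathrm{tr}(gf)$ by naturality of $\psi$. Also $\mathrm{tr}(1_\top)$ is a composite of isomorphisms. But $\ell^2$ is a biproduct of $\ell^2$ and $\mathbb C\cong\top$, so $\mathrm{tr}(1_{\ell^2})=\mathrm{tr}(1_{\ell^2})+\mathrm{tr}(1_\top)$. Hence $\top$ is a zero object, contradicting faithfulness.

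\subsection{Dagger and conjugation without a cyclor}

Write $\X^\rev$ for $\X$ with the order of its tensor and par reversed. A {\bf conjugation} is a strong Frobenius functor $F:\X^\rev\to\X$ with a natural isomorphism $e:FF\to1$ which respects the laxors and satisfies $e_{FA}=F(e_A)$ \cite[Section 4.2]{CCS21}. Let a contravariant functor $F$ act covariantly on isomorphisms, by $f\mapsto F(f)^{-1}$. Then a dagger has the same description, with $\X^\op$ in place of $\X^\rev$ and $e=\iota^{-1}$.

The interaction of conjugations with duals goes back to Beggs and Majid \cite{BM09} and Egger \cite{Egg11}. In \cite[Theorems 4.11, 4.12]{CCS21}, daggers and conjugations are converted into each other in the presence of a cyclor which they preserve. That hypothesis can be dropped.

\begin{thm}\label{conj}
Let $\X$ be any $*$-autonomous category. If $F$ is a dagger on $\X$, then $A\mapsto F(A^*)$ is a conjugation. If $F$ is a conjugation, then $A\mapsto F(A^*)$ is a dagger.
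\end{thm}
\begin{proof}
The functor $D=(-)^*$ is a strong Frobenius functor $\X^{\op\,\rev}\to\X$ \cite[Section 4.1]{CCS21}. So $G=FD$ is a strong Frobenius functor of the required variance.

An isomorphism of dualities $(B\dashv A)\to(B'\dashv A')$ is a pair of isomorphisms $(b,a)$ respecting the units and counits. Each component determines the other. Write $d_A$ for the chosen duality $DA\dashv A$. The isomorphisms $d_A\to d_{A'}$ are then the pairs $(Da,a)$. In both cases $F$ sends $B\dashv A$ to a duality $FA\dashv FB$ \cite[Lemmas 3.15, 4.8]{CCS21}, and sends $(b,a)$ to $(Fa,Fb)$. Hence there is a unique isomorphism $(w_A,1):d_{GA}\to F(d_A)$, where $w_A:DGA\to FA$.

The family $w$ is natural, because $DGf$ and $Ff$ are both mates of $Gf$. It also respects the laxors. Indeed, the laxors of $D$ compare a chosen duality with a composite of chosen dualities, and those of $F$ compare the image of a composite duality with the composite of the images. So the two sides of each required equation are the first components of parallel isomorphisms of dualities, whose second components are the same laxor of $G$.

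Thus $e'_A=F(w_A)\,e_A:GGA\to A$ is a natural isomorphism respecting the laxors. Since $e$ respects the laxors, we have isomorphisms of dualities
\[ d_{GGA}\xrightarrow{(w_{GA},\,1)}F(d_{GA})\xrightarrow{(1,\,Fw_A)}FF(d_A)\xrightarrow{(e_{DA},\,e_A)}d_A. \]
The second component of the composite is $e'_A$, so $D(e'_A)=w_{GA}\,e_{DA}$. Therefore
\[ G(e'_A)=F(w_{GA})\,F(e_{DA})=F(w_{GA})\,e_{GA}=e'_{GA}.\qedhere \]
\end{proof}

\section{Conclusion}

Every small model of multiplicative dagger linear logic extends freely to a bicomplete one, and the extension adds nothing to the core beyond the Cauchy completion. This gives the unitary construction a left adjoint and determines its range. Every small dagger monoidal category also has a $*$-autonomous extension. The obstruction presented by infinite dimensional Hilbert spaces is thus an obstruction to symmetry and cyclicity, and not to the existence of duals.

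Two questions are not settled here. Theorem~\ref{embedding} starts from a dagger monoidal category, and we do not know whether every non-compact $\dagger$-isomix category embeds fully in a $*$-autonomous one by a functor preserving the dagger and the core. Also, the proof of Theorem~\ref{core} uses specific properties of sets and of modules. Enrichment in Banach spaces, which would keep track of operator norms, requires a different argument.

\end{document}
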